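\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\Q{\mathfrak Q}
\def\K{\mathcal K}
\def\dbar{\;\;\bar{}\!\!\!d}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Extremality of the Landau Hamiltonian\\ among Bounded Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Magnetic Fourier Integral Operators follow a fast quantum particle over bounded distances. In this paper we follow it along whole cyclotron orbits, in any magnetic field that is bounded together with its derivatives. We prove that the singularities of the Schr\"odinger group propagate, for all times, along the solutions of a differential inclusion, and that its kernel is smooth until the cyclotron period. The main application is a bound for the high energy remainder in the pointwise Weyl law, with a constant that is attained by the Landau Hamiltonian in every even dimension. For fields that are only bounded and measurable we obtain the optimal order of the remainder in every dimension, and we prove that in the plane no spectral gap, at any energy, is longer than the Landau gap $2\|B\|_\infty$.
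\end{abstract}

\section{Introduction}

Let $B=dA$ be a magnetic field on $\R^d$, $d\geq2$. The gauge covariant calculus of \cite{MP,IMP1,IMP2}, in its left form, associates to a symbol $a$ the operator
\begin{equation}\label{quant}
[a^A(x,D)u](x):=\int_{\R^{2d}}e^{i(x-y)\cdot\xi}\,\omega^A(x,y)\,a(x,\xi)u(y)\,dy\dbar\xi,\qquad \omega^A(x,y):=e^{-i\int_{[x,y]}A},
\end{equation}
with $\dbar\xi=(2\pi)^{-d}d\xi$. It only requires $B$ to be \emph{regular}, that is, bounded together with all its derivatives. Iftimie and Purice \cite{IP} added Fourier Integral Operators to this calculus. They represented in this way, for small times, the group generated by a first order operator such as $\sqrt{H+1}$, where $H:=(D-A)^2$. Their canonical transformation does not depend on $B$, because a particle of energy $\lambda$ has to travel a distance of order $\sqrt\lambda$ before the Lorentz force turns it around.

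This longer distance, which $e^{-itH}$ covers in a time of order one, decides the fine structure of the spectrum. In a constant planar field of strength $b$ every orbit closes at time $\pi/b$. The kernel of $e^{-itH}$ becomes singular at that time, and the spectrum consists of Landau levels $2b$ apart. For a general regular field the usual parametrix constructions do not reach such times: the linearized flow contains the term $\sqrt\lambda\,\nabla B$ and may grow like $\exp(c\lambda^{1/4}t)$. We ask whether a variable field can refocus a particle sooner than a constant one, bunch the high energy spectrum more strongly, or open wider gaps. We prove that it cannot.

Let $b:=\sup_x|B(x)|$, where $|B(x)|$ is the operator norm of the matrix $(B_{jk}(x))$. Let $e(\lambda;x,y)$ be the kernel of the spectral projection of $H$ on $(-\infty,\lambda]$, and $e_0$ the same kernel for $-\Delta$, so that $e_0(\lambda;x,x)=c_d\lambda^{d/2}$. For every regular field we show that the kernel of $e^{-itH}$ is of class $C^\infty$ for $0<|t|<\pi/b$ (Theorem \ref{T-smooth}), and that
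\begin{equation}\label{I-sharp}
\limsup_{\lambda\to\infty}\ \sup_{x\in\R^d}\ \lambda^{1-d/2}\big|e(\lambda;x,x)-c_d\lambda^{d/2}\big|\ \leq\ \frac d2\,c_d\,b
\end{equation}
(Theorem \ref{T-main}). Constant fields show that the time $\pi/b$ is optimal in every dimension, and they give equality in \eqref{I-sharp} in every even dimension. In both statements $b$ may be replaced by a number $b_\infty\leq b$ that only involves the averages of $B$ over long segments.

Two further results need no regularity and hold at all energies. For every bounded measurable field and every $\lambda>0$,
\begin{equation}\label{I-univ}
\big|e(\lambda;x,y)-\omega^A(x,y)e_0(\lambda;x,y)\big|\ \leq\ C_d\,b\,\lambda^{d/2-1}\big\langle\sqrt\lambda\,(x-y)\big\rangle^3
\end{equation}
(Theorem \ref{T-univ}). On the diagonal the power of $\lambda$ is optimal in every dimension (Proposition \ref{P-opt}). In the plane we have the exact inequality
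\begin{equation}\label{I-gap}
\dist\big(\lambda,\sigma(H)\big)\leq b,\qquad\forall\lambda\geq0
\end{equation}
(Theorem \ref{T-gap}). So no gap is longer than $2b$. Among regular almost periodic fields only the constant ones have a gap of this length.

Let us compare these results with earlier work. Yajima \cite{Ya} constructed the kernel of $e^{-itH}$ for short times when all the derivatives of $B$ are $O(\langle x\rangle^{-1-\epsilon})$. The same decay is assumed in the recent work of Frey and Weng \cite{FW}; see also \cite{AM} for decaying fields. It excludes every non-constant periodic field. A small time parametrix for $\sqrt{H+1}$ leads, by H\"ormander's method \cite{Ho2}, to the remainder $O(\lambda^{(d-1)/2})$ in the Weyl law. Complete expansions are known for special classes of non-magnetic operators \cite{PS,GPS}.

For the operator $(\hbar D-\mu A)^2$, \eqref{I-univ} gives the remainder $O(\mu\hbar^{1-d})$ familiar from the work of Sobolev \cite{So} and Ivrii \cite{Iv1}. These authors allow electric potentials, which we do not, but their fields vary slowly on the scale of a cyclotron orbit. The results for irregular coefficients in \cite{BI,Iv2} concern traces and assume more than boundedness of the field, and Mikkelsen \cite{Mi} points out the smoothness of $A$ as a restriction of his method. The approximation of a kernel by $\omega^A$ times the free kernel is the basis of gauge covariant perturbation theory \cite{Ne}, where spectral projections are treated in the presence of a gap. No gap is assumed in \eqref{I-univ}. The closest relatives of \eqref{I-gap} known to us are the field independent eigenvalue bounds of Vafa and Witten \cite{VW} and the index arguments of \cite{KLT}.

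Section 2 collects the tools. Its chord inequality is the classical one of Schwarz and Schur \cite{Sc}, and its escape function is built like a Lyapunov function for a differential inclusion \cite{CLS}. Section 3 contains the propagation theorem. We use H\"ormander's positive commutator method \cite{Ho3} with the scaling of the homogeneous wave front set \cite{Na}; non-unique trajectories occur in another context in \cite{BDL}. Section 4 proves \eqref{I-univ} by magnetic virial identities (compare \cite{FV}) and a Tauberian argument in the manner of Pleijel \cite{Pl}. Section 5 contains the main result \eqref{I-sharp} and uses both previous sections. Section 6 derives \eqref{I-gap} from an exact identity for the Green functions of the two Pauli operators. The last section gives consequences and the examples that prove optimality.

\section{Preliminaries}

\subsection{Notations}

We write $\langle x\rangle:=(1+|x|^2)^{1/2}$, $D:=-i\nabla$, $\Pi:=D-A$, $H:=\Pi\cdot\Pi$ and $H_0:=-\Delta$. The scalar product $(u,v)$ of $L^2(\R^d)$ is antilinear in $u$. We put $R(z):=(H-z)^{-1}$ and $E(\lambda):=1_{(-\infty,\lambda]}(H)$, and define $R_0$, $E_0$ in the same way from $H_0$. The constant $c_d$ is $(2\pi)^{-d}$ times the volume of the unit ball.

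\subsection{The Magnetic Fields}

\begin{definition}
A \emph{bounded magnetic field} is a closed 2-form with real components $B_{jk}=-B_{kj}\in L^\infty(\R^d)$. We identify it with the matrix $B(x)=(B_{jk}(x))$ and put $b:=\operatorname{ess\,sup}|B(x)|$. The field is \emph{regular} if $B_{jk}\in BC^\infty(\R^d)$.
\end{definition}

Vector potentials, $B_{jk}=\partial_jA_k-\partial_kA_j$, are always taken continuous, and $H$ is defined by its quadratic form. All our results are gauge covariant. For a regular field the transverse gauge centred at $y$ is
\begin{equation}\label{gauge}
A_y(x):=A(x)-\nabla_x\int_{[y,x]}A=-\int_0^1sB\big(y+s(x-y)\big)(x-y)\,ds,
\end{equation}
and we work with $A=A_0$. Then $x\cdot A=0$ and $|A|\leq b|x|/2$. The operator $H$ is essentially self-adjoint on $C_0^\infty$ \cite{CFKS}. Its resolvent is a magnetic pseudodifferential operator \cite{IMP2}, so it preserves $\mathcal S(\R^d)$. By the Stokes theorem, $\omega^A(x,z)\omega^A(z,y)=\Omega^B(x,z,y)\omega^A(x,y)$, where $\Omega^B(x,z,y)$ is the exponential of $-i$ times the flux through the triangle $\langle x,z,y\rangle$.

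For a smooth real vector field $Y$ let $\mathcal A_Y:=\frac12(Y\cdot\Pi+\Pi\cdot Y)$ and $F:=-BY$. From $[\Pi_j,\Pi_k]=iB_{jk}$ we get $i[\Pi_j,\mathcal A_Y]=\mathcal A_{\partial_jY}+F_j$, and therefore
\begin{equation}\label{virial}
i[H,\mathcal A_Y]=\sum_{j,k}\Pi_j(\partial_jY_k+\partial_kY_j)\Pi_k-\tfrac12\Delta\dv Y+\Pi\cdot F+F\cdot\Pi.
\end{equation}

\begin{lemma}\label{L-approx}
Every bounded field has a continuous vector potential $A$. For any such $A$ there are continuous $A^\epsilon$ such that $\|A-A^\epsilon\|_\infty\leq b\epsilon$ and $dA^\epsilon$ is regular and bounded by $b$. In particular $(D-A^\epsilon)^2\to H$ in the norm resolvent sense as $\epsilon\to0$.
\end{lemma}
\begin{proof}
Let $\theta\geq0$ be a mollifier supported in the unit ball, and put
$$
B^\epsilon(x):=\int\theta(y)B(x-\epsilon y)\,dy,\qquad C^\epsilon(x):=-\epsilon\int_0^1\!\!\int\theta(y)B(x-s\epsilon y)y\,dy\,ds.
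$$
Then $C^\epsilon$ is continuous, $|C^\epsilon|\leq b\epsilon$, and $dC^\epsilon=B-B^\epsilon$ by Cartan's formula. Adding $C^1$ to a potential of $B^1$ proves the first statement. For the second one take $A^\epsilon:=A-C^\epsilon$.
\end{proof}

\subsection{The Spectral Function}

The diamagnetic inequality $|e^{-tH}u|\leq e^{-tH_0}|u|$ (see \cite{CFKS}) gives $\|u\|_\infty\leq C\lambda^{d/4}\|u\|$ on the range of $E(\lambda)$. It also applies to $Hu$, so by interior elliptic regularity the unit ball of this range is locally equicontinuous. Let $E(\lambda)\delta_x$ be the vector representing $u\mapsto(E(\lambda)u)(x)$. Then $e(\lambda;x,y)=(E(\lambda)\delta_x,E(\lambda)\delta_y)$ is continuous in $(x,y)$, right continuous in $\lambda$, and
\begin{equation}\label{dia}
|e(\lambda;x,y)|\leq C_d\lambda^{d/2}.
\end{equation}
If $\tilde e$ corresponds to the potential $\lambda^{-1/2}A(x_0+\lambda^{-1/2}x)$, whose field is $\lambda^{-1}B(x_0+\lambda^{-1/2}x)$, then
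\begin{equation}\label{scale}
e\big(\lambda s;x_0+\lambda^{-1/2}x,x_0+\lambda^{-1/2}y\big)=\lambda^{d/2}\,\tilde e(s;x,y).
\end{equation}

\subsection{The Magnetic Pseudodifferential Operators}

Suppose that $B$ is regular. Let $\mathcal C$ be the class of symbols $a(x,\xi)$, depending on a small parameter $h>0$, that are bounded in $BC^\infty(\R^{2d})$ and vanish for $\xi$ outside a fixed ball. We denote by $\Q(a)=\Q_h(a)$ the operator \eqref{quant} with symbol $a(x,h\xi)$. For closed sets $\Sigma=\Sigma_h\subset\R^{2d}$ we write $T\in\mathcal R(\Sigma)$ if for every $N$ there is $r\in\mathcal C$, supported in $\Sigma$, with $\|T-\Q(r)\|=O(h^N)$. Finally we put
$$
\mathfrak L:=2h^{-1}\xi\cdot\nabla_x+2\big(B(x)\xi\big)\cdot\nabla_\xi.
$$

\begin{lemma}\label{L-calc}
For $a,a'\in\mathcal C$ we have $\|\Q(a)\|=O(1)$, and:
\begin{enumerate}
\item $\Q(a)\Q(a')-\Q(aa')\in h\mathcal R(\supp a\cap\supp a')$.
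\item $\Q(a)^*-\Q(\bar a)$ and $\Q(a)h^2H-\Q(|\xi|^2a)$ belong to $h\mathcal R(\supp a)$.
\item If $h^{-1}\nabla_xa\in\mathcal C$, then $i[H,\Q(a)]-\Q(\mathfrak La)\in h\mathcal R(\supp a)$.
\end{enumerate}
The estimates depend on $B$ only through its seminorms in $BC^\infty$.
\end{lemma}
\begin{proof}
We write kernels in the form $\omega^A(x,y)h^{-d}\mathsf k(x,v)$ with $v=(x-y)/h$, and call $\mathsf k$ the reduced kernel. By the Schur test, a reduced kernel that is $O(h^N\langle v\rangle^{-d-1})$ defines an operator of norm $O(h^N)$. For $\Q(a)$ it is $\check a(x,v):=\int e^{iv\cdot\xi}a(x,\xi)\dbar\xi$, which is a Schwartz function of $v$, uniformly in $x$ and $h$. For $\Q(a)\Q(a')$ and $\Q(a)^*$ the reduced kernels are
$$
\int\Omega^B(x,x-hw,x-hv)\,\check a(x,w)\,\check a'(x-hw,v-w)\,dw\qquad\text{and}\qquad\overline{\check a(x-hv,-v)}.
$$
The flux in $\Omega^B$ is $h^2$ times a bilinear form in $(w,v)$, whose coefficients are $BC^\infty$ functions of $(x,hw,hv)$. By \eqref{gauge}, multiplication by $\Pi$ on the left and on the right acts on reduced kernels as
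\begin{equation}\label{leftright}
h^{-1}D_v+D_x+h\beta_1v\qquad\text{and}\qquad h^{-1}D_v-h\beta_2v,
\end{equation}
with $\beta_1=\int_0^1sB(x-(1-s)hv)\,ds$ and $\beta_2=\int_0^1sB(x-shv)\,ds$.

We apply the Taylor formula to the explicit occurrences of $h$. The remainders are handled by the Schur test. In the other terms, the monomials in $v$ (in $w$ and $v-w$ for the product) become $\xi$-derivatives of the symbols, so the supports do not increase. This gives 1 and 2.

For $h=0$ we have $\beta_1=\beta_2=B(x)/2$, a matrix of trace zero. Hence the difference of the squares of the operators \eqref{leftright} is $2h^{-1}D_v\cdot D_x+2(B(x)v)\cdot D_v+D_x^2$, up to terms containing a factor $h$. In case 3 we also have $D_x^2\check a=O(h)$. Since $D_v$ corresponds to $\xi$ and $v$ to $i\nabla_\xi$, we obtain 3.
\end{proof}

\begin{lemma}\label{L-energy}
Let $I\subset(0,\infty)$ be a compact interval, and let $\phi\in C_0^\infty(\R^d_\xi)$ be equal to $1$ near $\{|\xi|^2\in I\}$. Then $\|(1-\Q(\phi))1_I(h^2H)\|=O(h^\infty)$.
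\end{lemma}
\begin{proof}
Let $I'$ be a compact interval, and let $\Sigma=\R^d\times K$ with $K$ compact and $|\xi|^2\notin I'$ on $K$. Take a contour that surrounds $I'$ closely. For $z$ on it and $a\in\mathcal C$ supported in $\Sigma$, Lemma \ref{L-calc} gives
$$
\Q(a)=\Q\big(a/(|\xi|^2-z)\big)(h^2H-z)+hT_z,\qquad T_z\in\mathcal R(\Sigma).
$$
We multiply on the right by $(z-h^2H)^{-1}1_{I'}(h^2H)$ and integrate. The first term is holomorphic inside the contour and disappears. Thus, if $\Q(a)1_{I'}(h^2H)=O(h^N)$ for all such $a$, the same is true with $N+1$. So these operators are $O(h^\infty)$.

Now take $\chi\in C_0^\infty$ equal to $1$ near $\{|\xi|^2\leq\max I\}$, and let $a:=\chi(\cdot/2)-\chi$. We have
$$
1-\Q_h(\phi)=\Q_h(\chi-\phi)+\sum_{j\geq0}\Q_{2^{-j}h}(a),
$$
with strong convergence. We apply the previous result to the first term with $I'=I$, and to the other terms with $I'=[0,\max I]$ and the parameter $2^{-j}h$.
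\end{proof}

\subsection{The Classical Trajectories}

A fast particle feels only the averages of the field along its path. For a regular field let $\bar B(x,y):=\int_0^1B((1-s)x+sy)\,ds$, and define
\begin{equation}\label{KB}
\K_B:=\bigcap_{\ell>0}\overline{\operatorname{conv}}\,\big\{\bar B(x,y)\,;\ |x-y|\geq\ell\big\},\qquad b_\infty:=\max_{M\in\K_B}|M|.
\end{equation}
The set $\K_B$ is a non-empty compact convex set of antisymmetric matrices. The distance from $\bar B(x,y)$ to $\K_B$ tends to $0$ uniformly as $|x-y|\to\infty$. Clearly $b_\infty\leq\limsup_{|x|\to\infty}|B(x)|\leq b$.

\begin{definition}
A \emph{trajectory} is an absolutely continuous curve $Z=(X,\Xi):\R\to\R^{2d}$ such that
\begin{equation}\label{incl}
\dot X=2\Xi,\qquad\dot\Xi=2M(t)\Xi
\end{equation}
for some measurable $M:\R\to\K_B$. We denote by $\mathcal T_B$ the set of \emph{return times}, that is, of those $t\in\R$ for which some trajectory with $\Xi\neq0$ satisfies $X(t)=X(0)$.
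\end{definition}

The length $|\Xi|$ is constant along a trajectory. As $\K_B$ is convex and compact, the functions $M(\cdot)$ form a weak-$*$ compact set. By the Ascoli theorem, the trajectories starting in a compact set form a compact family for locally uniform convergence. Normalizing $X(0)=0$ and $|\Xi|=1$, we see that $\mathcal T_B$ is closed.

\begin{lemma}\label{L-chord}
There is no return time with $0<|t|<\pi/b_\infty$.
\end{lemma}
\begin{proof}
Suppose $t>0$ and $|\Xi|=1$. For $0\leq s\leq t$ the angle between $\Xi(s)$ and $\Xi(t/2)$ is at most $b_\infty|2s-t|<\pi$. Hence
$$
\big(X(t)-X(0)\big)\cdot\Xi(t/2)\geq2\int_0^t\cos\big(b_\infty(2s-t)\big)\,ds=\frac{2\sin(b_\infty t)}{b_\infty}>0,
$$
where the quotient means $2t$ if $b_\infty=0$. Negative times are treated by a time translation.
\end{proof}

For a constant matrix $M$ let $V_M:=2\Xi\cdot\nabla_X+2(M\Xi)\cdot\nabla_\Xi$.

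\begin{lemma}\label{L-escape}
Let $T>0$, and let $J\subset[0,T]$ and $K_0,K_1\subset\R^{2d}$ be non-empty compact sets. Suppose that no trajectory has $Z(0)\in K_0$ and $Z(t)\in K_1$ with $t\in J$. Then there are $g\in C^\infty([0,T]\times\R^{2d})$ and $\epsilon,\rho>0$ such that:
\begin{enumerate}
\item $g<1$ on $J\times K_1$, while $g>2$ on $\{0\}\times K_0$ and for $|Z|\geq\rho$.
\item $(\partial_t+V_M)g\geq\epsilon$ for $|Z|\leq\rho$ and all $M\in\K_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Phi_M(s)$ be the linear map $Z(0)\mapsto Z(s)$ defined by \eqref{incl}. It satisfies $\|\Phi_M(s)^{\pm1}\|\leq e^{C|s|}$. For $t\in\R$ put
$$
g_0(t,Z):=\inf_{s\geq0,\ M(\cdot)}\dist\big((t+s,\Phi_M(s)Z),\,J\times K_1\big).
$$
For bounded $t$, distances below a given bound occur only for bounded $s$. It follows that $g_0$ is locally Lipschitz, that it tends to infinity with $|Z|$, and, by compactness, that the infimum is attained. So $g_0=0$ on $J\times K_1$ and $g_0>0$ on $\{0\}\times K_0$. After multiplication by a constant we may suppose that $g_0\geq4$ on $\{0\}\times K_0$. We choose $\rho$ such that $g_0\geq4$ for $|Z|\geq\rho-1$ and $-1\leq t\leq T+1$.

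By concatenating trajectories we get $g_0(t,Z)\leq g_0(t+s,\Phi_M(s)Z)$ for $s\geq0$. Hence $(\partial_t+V_M)g_0\geq0$ for all $M\in\K_B$ at every point of differentiability. Let $g_\delta$ be a mollification of $g_0$ at scale $\delta$. The coefficients of $V_M$ are uniformly Lipschitz, so $(\partial_t+V_M)g_\delta\geq-C\delta$ for $0\leq t\leq T$ and $|Z|\leq\rho$. For small $\delta$ the function $g:=g_\delta+t/(2T)$ has the required properties.
\end{proof}

\section{The evolution group}

In this section $B$ is regular. For $\alpha\in C_0^\infty(\R^{2d})$ we put $\alpha^h(x,\xi):=\alpha(hx,\xi)$. The operator $\Q(\alpha^h)$ localizes both the position and the kinetic momentum at scale $1/h$.

\subsection{Propagation of singularities}

\begin{theorem}\label{T-prop}
Let $J\subset\R$ be compact and let $\alpha_0,\alpha_1\in C_0^\infty(\R^{2d})$. Suppose that no trajectory has $Z(0)\in\supp\alpha_0$ and $Z(t)\in\supp\alpha_1$ with $t\in J$. Then
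$$
\sup_{t\in J}\big\|\Q(\alpha_1^h)\,e^{-itH}\,\Q(\alpha_0^h)^*\big\|=O(h^\infty),
$$
uniformly over all translates of $B$.
\end{theorem}
\begin{proof}
By taking adjoints for negative times, we may suppose that $J\subset[0,T]$. Let $g,\epsilon,\rho$ be given by Lemma \ref{L-escape} for $K_j=\supp\alpha_j$.

\medskip\noindent{\sf Point 1.} We correct the momentum so that the field is replaced by its averages. For $\ell>0$ let
$$
\nu(x,\xi):=\int_0^\ell(1-s/\ell)B(x+s\xi)\xi\,ds,\qquad G(t,x,\xi):=g\big(t,hx,\xi+h\nu(x,\xi)\big).
$$
An integration by parts gives $\xi\cdot\nabla_x\nu=\bar B(x,x+\ell\xi)\xi-B(x)\xi$. Thus, for bounded $\xi$,
$$
\mathfrak L(hx)=2\xi,\qquad\mathfrak L(\xi+h\nu)=2\bar B(x,x+\ell\xi)\xi+O_\ell(h).
$$
Since $|\nu|\leq b\ell|\xi|/2$, we have $|\xi|\leq2\rho$ on $\{G\leq2\}$ as soon as $hb\ell\leq1$. The distance from $\bar B(x,x+\ell\xi)\xi$ to $\K_B\xi$ tends to $0$ as $\ell\to\infty$, uniformly in $x$ and $|\xi|\leq2\rho$. Indeed, either $|\xi|\leq\ell^{-1/2}$ or the segment is longer than $\ell^{1/2}$. We can therefore fix $\ell$ such that, for all small $h$,
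\begin{equation}\label{Gpos}
(\partial_t+\mathfrak L)G\geq\epsilon/2\quad\text{on }\{G\leq2\}.
\end{equation}
On this set $G$ and $h^{-1}\nabla_xG$ are bounded with all their derivatives. For small $h$ we also have $G(0,\cdot)>2$ on $\supp\alpha_0^h$, and $G(t,\cdot)<1$ on $\supp\alpha_1^h$ for $t\in J$.

\medskip\noindent{\sf Point 2.} Let $u(t):=e^{-itH}\Q(\alpha_0^h)^*f$ with $\|f\|\leq1$, and let $\mathcal R_\gamma:=\mathcal R(\{G(t,\cdot)\leq\gamma\})$. All the estimates below are uniform in $f$ and in $t\in[0,T]$. It is enough to prove, for arbitrarily large $s$, the statement
$$
(P_s):\qquad\|Su(t)\|=O(h^s)\quad\text{for all }\gamma<2\text{ and all }S\in\mathcal R_\gamma.
$$
It is true for $s=0$, and we show that $(P_s)$ implies $(P_{s+1/2})$.

First, $(P_s)$ implies
\begin{equation}\label{quad}
(u,Su)=O(h^{2s})\qquad\text{for }S\in\mathcal R_\gamma,\ \gamma<2.
\end{equation}
To see this, let $q$ be a smooth real function of $G$, equal to $1$ for $G\leq\gamma$ and to $0$ for $G\geq(\gamma+2)/2$. By Lemma \ref{L-calc}, $S-\Q(q)^*S\in h\mathcal R_\gamma$. By iteration, for every $N$ we have $S=\Q(q)^*S'+O(h^N)$ with $S'\in\mathcal R_\gamma$. We then apply $(P_s)$ to $\Q(q)$ and to $S'$.

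Now fix $\gamma<\gamma'<2$. Let $a:=\exp(-1/(\gamma'-G))$ where $G<\gamma'$, and $a:=0$ elsewhere. By \eqref{Gpos},
$$
(\partial_t+\mathfrak L)a^2=-p^2,\qquad p:=\frac{a}{\gamma'-G}\,\sqrt{2(\partial_t+\mathfrak L)G}\ \in\ \mathcal C.
$$
Lemma \ref{L-calc} and \eqref{quad} give
$$
\frac d{dt}\big(u,\Q(a^2)u\big)=-\|\Q(p)u\|^2+O(h^{2s+1}),\qquad\big(u,\Q(a^2)u\big)=\|\Q(a)u\|^2+O(h^{2s+1}).
$$
At $t=0$ the supports of $a$ and $\alpha_0^h$ are disjoint, so $\Q(a)u(0)=O(h^\infty)$. Integrating in time, we obtain $\|\Q(a)u(t)\|=O(h^{s+1/2})$. If $r\in\mathcal C$ is supported in $\{G\leq\gamma\}$, then $r/a\in\mathcal C$ and $\Q(r)-\Q(r/a)\Q(a)\in h\mathcal R_\gamma$. This proves $(P_{s+1/2})$.

The field entered only through $\K_B$, $\ell$ and its seminorms, all of which are translation invariant.
\end{proof}

\subsection{The distribution kernel}

\begin{proposition}\label{P-noreturn}
Let $J\subset\R\setminus\mathcal T_B$ be compact and let $f\in C_0^\infty((0,\infty))$. The kernel $K_h(t;x,y)$ of $e^{-itH}f(h^2H)$ and all its derivatives are $O(h^\infty)$, uniformly for $t\in J$ and $(x,y)$ in a compact set. Moreover $K_h(t;x,x)=O(h^\infty)$ uniformly for $t\in J$ and $x\in\R^d$.
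\end{proposition}
\begin{proof}
Take $\phi\in C_0^\infty(\R^d\setminus\{0\})$ as in Lemma \ref{L-energy}, for an interval $I\supset\supp f$. Let $J'$ be a compact neighbourhood of $J$ disjoint from $\mathcal T_B$. By compactness there is $\delta>0$ such that $|X(t)-X(0)|>2\delta$ whenever $t\in J'$ and $\Xi(0)\in\supp\phi$. Let $\alpha(X,\Xi):=\theta(X)\phi(\Xi)$, with $\theta$ supported in $\{|X|\leq\delta\}$ and equal to $1$ near $0$. Theorem \ref{T-prop} applies to $J'$ and $\alpha_0=\alpha_1=\alpha$.

For real $\psi\in C_0^\infty(\R^d)$ and small $h$ we have $\psi\Q(\phi)=\psi\Q(\alpha^h)$. So Lemma \ref{L-energy} gives
$$
\psi e^{-itH}f(h^2H)\psi=\frac1{2\pi}\int\hat f(s)\,\psi\Q(\alpha^h)e^{-i(t-h^2s)H}\Q(\alpha^h)^*\psi\,ds+O(h^\infty).
$$
This is $O(h^\infty)$ in norm, by the theorem for $|s|\leq1/h$ and by the decay of $\hat f$ elsewhere. Multiplying $f(h^2H)$ by $H^N$ only changes $f$ and produces a factor $h^{-2N}$. Interior elliptic estimates in $x$ and in $y$ now give the first statement. The second one follows by applying it at $x=y=0$ to the translates of $B$, since the diagonal of the kernel is gauge invariant.
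\end{proof}

\begin{theorem}\label{T-smooth}
For every regular magnetic field the distribution kernel of $e^{-itH}$ is of class $C^\infty$ on $(\R\setminus\mathcal T_B)\times\R^{2d}$. In particular it is smooth for $0<|t|<\pi/b_\infty$, and for all $t\neq0$ if $B$ tends to $0$ at infinity.
\end{theorem}
\begin{proof}
Write $1=f_0(s)+\sum_{j\geq1}f(4^{-j}s)$ on $[0,\infty)$, with $f_0\in C_0^\infty(\R)$ and $f\in C_0^\infty((0,\infty))$. The kernel of $e^{-itH}f_0(H)$ is smooth by elliptic regularity. The remaining series converges in $C^\infty$ by Proposition \ref{P-noreturn}. The last statement follows from Lemma \ref{L-chord}.
\end{proof}

\section{Comparison with the free spectral function}

Until Theorem \ref{T-univ} we make the following assumption. It is essential that the constants $C$ in this section depend only on $d$.

\begin{hypothesis}\label{Hyp}
The field $B$ is regular, $0<b\leq1$, and $A=A_0$.
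\end{hypothesis}

Let $L_{jk}:=x_j\Pi_k-x_k\Pi_j$ and $|Lu|^2:=\sum_{j<k}|L_{jk}u|^2$, and let $L^0$ be the same object for $A=0$. If $F$ is a real vector field with $x\cdot F=0$, then $|x|^2F\cdot\Pi=\sum_{j<k}(x_jF_k-x_kF_j)L_{jk}$. Hence
\begin{equation}\label{tang}
|F\cdot\Pi u|\leq b\,|Lu|\qquad\text{if }x\cdot F=0\text{ and }|F|\leq b|x|.
\end{equation}
A wave emitted from the origin acquires angular momentum only through the field. Together with \eqref{tang}, this makes the main error quadratic in $b$.

\subsection{Estimates for the resolvent}

\begin{lemma}\label{L-res}
Let $\varphi\in\mathcal S$ with $\|\langle x\rangle^2\varphi\|\leq1$, and let $u:=R(z)\varphi$.
\begin{enumerate}
\item If $z=1+i\eta$ with $b\leq|\eta|\leq1$, then $\|u\|\leq C|\eta|^{-1/2}$ and $\|Lu\|\leq C\big(|\eta|^{-1}\|L^0\varphi\|+b|\eta|^{-5/2}\big)$.
\item If $|\im z|\geq\max(1/2,|z|/10)$, then $\|u\|\leq C|z|^{-1}$ and $\|Lu\|\leq C|z|^{-1}(\|L^0\varphi\|+b)$.
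\end{enumerate}
The same bounds hold with $R_0$, $L^0$ in place of $R$, $L$.
\end{lemma}
\begin{proof}
\emph{1.} Let $w:=(\varrho^2+|x|^2)^{1/2}$, with $\varrho\geq1$ to be fixed. We have $|\nabla w|\leq1$, $\nabla^2w\geq\varrho^2w^{-3}$, $|\Delta^2w|\leq C_1w^{-3}$ and $|\Delta w^{-3}|\leq C_1\varrho^{-2}w^{-3}$, with $C_1$ independent of $\varrho$. Put $N_0:=\|w^{-3/2}u\|$ and $N_1:=\|w^{-3/2}\Pi u\|$. Pairing the equation $(H-z)u=\varphi$ with $u$, and with $w^{-3}u$, we get for large $\varrho$
$$
|\eta|\big(\|u\|^2+\|\Pi u\|^2\big)\leq C_\varrho N_0,\qquad N_0^2\leq2N_1^2+2N_0.
$$
Next we use \eqref{virial} with $Y=\nabla w$, the identity $(H-1)u=\varphi+i\eta u$, and $b\leq|\eta|$:
$$
2\varrho^2N_1^2-C_1N_0^2\leq2\big|(\varphi+i\eta u,\mathcal A_Yu)\big|+2b\|u\|\|\Pi u\|\leq C_\varrho(N_0+N_1).
$$
We fix $\varrho$ with $\varrho^2\geq2C_1$. These inequalities then give $N_0+N_1\leq C$, so that $\|u\|+\|\Pi u\|\leq C|\eta|^{-1/2}$.

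The norms of $R(z)$, $\Pi R(z)$ and $R(z)\Pi$ are at most $C/|\eta|$. By \eqref{virial} applied to a rotation field,
\begin{equation}\label{xL}
x_ju=R(z)\big(x_j\varphi-2i\Pi_ju\big),\qquad L_{jk}u=R(z)\big(L_{jk}\varphi-i\Pi\cdot Fu-iF\cdot\Pi u\big),\quad|F|\leq b|x|.
\end{equation}
The first identity gives $\||x|u\|+\||x|\Pi u\|\leq C|\eta|^{-3/2}$. As $\|L\varphi\|\leq\|L^0\varphi\|+Cb$, the second one gives the bound for $Lu$.

\emph{2.} Now $\|R(z)\|\leq C|z|^{-1}$ and $\|\Pi R(z)\|+\|R(z)\Pi\|\leq C|z|^{-1/2}$. So \eqref{xL} gives first $\||x|u\|\leq C|z|^{-1}$ and $\||x|\Pi u\|\leq C|z|^{-1/2}$, and then the statement.

We used $b$ only as an upper bound for the field, so the proof also applies to $H_0$.
\end{proof}

Let $[\varphi]:=\sum_{|\alpha|\leq2}\|\langle x\rangle^3\partial^\alpha\varphi\|$. In the next two statements $\varphi,\psi\in\mathcal S$ satisfy $[\varphi],[\psi]\leq1$. We put $\kappa:=0$ if both functions are radial, and $\kappa:=1$ otherwise.

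\begin{lemma}\label{L-D}
The function $\mathcal D_{\psi,\varphi}(z):=(\psi,(R(z)-R_0(z))\varphi)$ satisfies
$$
|\mathcal D_{\psi,\varphi}'(1+i\eta)|\leq
\begin{cases}
C\big(\kappa b|\eta|^{-3/2}+b^2|\eta|^{-3}\big),&b\leq|\eta|\leq1,\\
C(\kappa b+b^2)|\eta|^{-3},&|\eta|\geq1.
\end{cases}
$$
\end{lemma}
\begin{proof}
Let $u:=R(z)\varphi$, $u_0:=R_0(z)\varphi$ and $v:=R(\bar z)\psi$. Since $H_0-H=\Pi\cdot A+A\cdot D$, the inequality \eqref{tang} gives
\begin{equation}\label{Dcrude}
|\mathcal D_{\psi,\varphi}(z)|=\big|(A\cdot\Pi v,u_0)+(v,A\cdot Du_0)\big|\leq b\big(\|Lv\|\|u_0\|+\|v\|\|L^0u_0\|\big).
\end{equation}
In the second region of Lemma \ref{L-res} this is at most $C(\kappa b+b^2)|z|^{-2}$. The Cauchy inequality on a disc of radius $|\eta|/2$ settles the case $|\eta|\geq1$.

Now let $z=1+i\eta$ with $b\leq|\eta|\leq1$, and put $\Lambda:=\kappa b|\eta|^{-3/2}+b^2|\eta|^{-3}$. By Lemma \ref{L-res}, \eqref{Dcrude} is at most $C\Lambda$. We use dilations to bound the derivative by the same quantity. As $x\cdot A=0$, the operator $\mathcal A_Y$ for $Y(x)=x$ is $S:=\frac12(x\cdot D+D\cdot x)$, for $H$ as well as for $H_0$. By \eqref{virial}, $i[H,S]=2H+W$, where $W=\Pi\cdot F+F\cdot\Pi$ and $F=-Bx$. Multiplying by $R(z)$ on both sides, we get $2zR^2=-2R+i[S,R]-RWR$. We subtract the same identity for $H_0$:
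$$
2z\mathcal D'_{\psi,\varphi}=-2\mathcal D_{\psi,\varphi}+i\mathcal D_{S\psi,\varphi}-i\mathcal D_{\psi,S\varphi}-(v,Wu).
$$
The first three terms are $O(\Lambda)$ by \eqref{Dcrude}, because $S$ preserves radial functions and $\|\langle x\rangle^2S\varphi\|+\|L^0S\varphi\|\leq C[\varphi]$. Since $B$ is antisymmetric, \eqref{tang} applies to $F$. So $|(v,Wu)|\leq b(\|Lv\|\|u\|+\|v\|\|Lu\|)\leq C\Lambda$.
\end{proof}

Let $k(\tau):=\frac2\pi(1+\tau^2)^{-2}$; this is a probability density on $\R$.

\begin{proposition}\label{P-weighted}
The function $m(s):=(\psi,(E(s)-E_0(s))\varphi)$ satisfies $|m(1)|\leq Cb$, and
\begin{equation}\label{smoothed}
\Big|\int k(\tau)\,m(1+\epsilon\tau)\,d\tau\Big|\leq C\big(\kappa b+b^2/\epsilon\big),\qquad b\leq\epsilon\leq1.
\end{equation}
\end{proposition}
\begin{proof}
The integral is equal to $\int\theta_\epsilon\,dm$, where, by the substitution $\tau=(s-1)/\eta$,
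$$
\theta_\epsilon(s):=\int_{(s-1)/\epsilon}^\infty k(\tau)\,d\tau=\frac12-\frac1\pi\int_\epsilon^\infty\eta\,\im\,(s-1-i\eta)^{-2}\,d\eta.
$$
The measure $dm$ has total mass zero, so
$$
\int\theta_\epsilon\,dm=-\frac1{2\pi i}\int_\epsilon^\infty\eta\,\big(\mathcal D'_{\psi,\varphi}(1+i\eta)-\mathcal D'_{\psi,\varphi}(1-i\eta)\big)\,d\eta,
$$
and \eqref{smoothed} follows from Lemma \ref{L-D}. With $z=1+ib$ we have $|\theta_b(s)-1_{(-\infty,1]}(s)|\leq Cb^2|s-z|^{-2}$. Hence, by Lemma \ref{L-res},
$$
\Big|m(1)-\int\theta_b\,dm\Big|\leq Cb^2\big(\|R(z)\psi\|\|R(z)\varphi\|+\|R_0(z)\psi\|\|R_0(z)\varphi\|\big)\leq Cb.\qedhere
$$
\end{proof}

\subsection{The pointwise estimate}

We fix a real $\chi\in C_0^\infty(\R)$ equal to $1$ on $[0,2]$, and the radial function $\varphi_0(x):=\int e^{ix\cdot\xi}\chi(|\xi|^2)\dbar\xi$.

\begin{lemma}\label{L-point}
Let $\beta:=\min(b,\,b^2+\|\nabla B\|_\infty)$. Then $\|E(2)\delta_0-E(2)\varphi_0\|\leq C\beta$.
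\end{lemma}
\begin{proof}
Let $u$ be a unit vector in the range of $E(2)$. We must prove that $|u(0)-(\varphi_0,u)|\leq C\beta$. For radial $f\in\mathcal S$ we have $A\cdot Df=0$, and so
\begin{equation}\label{radial}
(H-H_0)f=-\Pi\cdot(Af)=(i\dv A+|A|^2)f,\qquad|\dv A|\leq C\|\nabla B\|_\infty|x|.
\end{equation}
Let $p_t$ be the free heat kernel centred at $0$, and let $w_t:=e^{tH}u$ for $0\leq t\leq1$. The functions $w_t$ are smooth, and $\|w_t\|_\infty\leq C$. From $\Delta|w|^2=2|\Pi w|^2-2\re(\bar wHw)$ we get $\frac d{dt}\int p_t|w_t|^2dx=2\int p_t|\Pi w_t|^2dx$. Thus $\int_0^1\!\int p_t|\Pi w_t|^2dx\,dt\leq C$. Now
$$
(p_1,w_1)-u(0)=\int_0^1\big((H-H_0)p_t,w_t\big)\,dt.
$$
The first expression in \eqref{radial} and the Cauchy--Schwarz inequality bound this by $Cb$. The second one bounds it by $C(b^2+\|\nabla B\|_\infty)$.

With $\chi_1(s):=e^s\chi(s)$ we have $(p_1,w_1)=(\chi_1(H)p_1,u)$ and $\varphi_0=\chi_1(H_0)p_1$. The functions $e^{isH_0}p_1$ are radial, $\|\langle x\rangle^2e^{isH_0}p_1\|\leq C\langle s\rangle^2$, and $\|E(2)\Pi\|\leq C$. The Duhamel formula and \eqref{radial} give
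$$
\big\|E(2)(e^{itH}-e^{itH_0})p_1\big\|\leq C\beta\langle t\rangle^3.
$$
We integrate against $\hat\chi_1(t)$ and obtain $\|E(2)(\chi_1(H)-\chi_1(H_0))p_1\|\leq C\beta$.
\end{proof}

\begin{theorem}\label{T-univ}
There is a constant $C_d$ such that for every bounded magnetic field, every $\lambda>0$ and all $x,y\in\R^d$,
$$
\big|e(\lambda;x,y)-\omega^A(x,y)e_0(\lambda;x,y)\big|\leq C_d\,b\,\lambda^{d/2-1}\big\langle\sqrt\lambda\,(x-y)\big\rangle^3.
$$
\end{theorem}
\begin{proof}
Suppose first that $B$ is regular. By \eqref{scale} and gauge covariance we may take $\lambda=1$, $y=0$ and $A=A_0$, so that $\omega^A(x,0)=1$. For $b\geq1$ we use \eqref{dia}, and the case $b=0$ is trivial. So we may assume Hypothesis \ref{Hyp}.

Let $\psi:=\varphi_0(\cdot-x)$. Lemma \ref{L-point}, in the gauge $A_x$, shows that $E(1)\delta_x$ is within $Cb$ of $E(1)[\omega^A(\cdot,x)\psi]$. By the Stokes theorem, $|\omega^A(x',x)-1|\leq b|x||x'-x|/2$. Hence
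$$
e(1;x,0)=(\psi,E(1)\varphi_0)+O(b\langle x\rangle).
$$
Since $e_0(1;x,0)=(\psi,E_0(1)\varphi_0)$ and $[\psi]\leq C\langle x\rangle^3$, Proposition \ref{P-weighted} gives the result.

For a general bounded field we use Lemma \ref{L-approx}. If $\lambda$ is not an eigenvalue of $H$, the spectral projections converge strongly, and $\omega^{A^\epsilon}\to\omega^A$ locally uniformly. So the inequality holds for almost all $(x,y)$, and then for all of them by continuity. Right continuity in $\lambda$ finishes the proof.
\end{proof}

\section{The best constant in the Weyl law}

We need a one-sided form of Bohr's inequality, which goes back to \cite{Ho1}. We include a proof based on Beurling's function $\mathsf B$ (see \cite{Va}). This is a real entire function of exponential type $2\pi$ such that, on $\R$, we have $0\leq\mathsf B(\tau)-\operatorname{sgn}\tau\leq C\langle\tau\rangle^{-2}$, $\int(\mathsf B-\operatorname{sgn})=1$ and $\mathsf B'\in L^1$.

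\begin{lemma}\label{L-Bohr}
Let $r:\R\to\R$ be bounded. Suppose that $r(\tau)+\tau$ is non-decreasing and that $\hat r=0$ on $(-T,T)$. Then $|r|\leq\pi/T$ everywhere.
\end{lemma}
\begin{proof}
For $0<T'<T$ let $\Theta(\tau):=\frac12\big(1+\mathsf B(-T'\tau/2\pi)\big)$ and $q:=\Theta-1_{(-\infty,0)}$. Then $q\geq0$ and $\int q=\pi/T'$. The integrable function $\Theta'$ has its spectrum in $[-T',T']$, so $\int r\Theta'=0$. If $r$ is continuous at $0$, an integration by parts gives
$$
0\leq\int q\,d(r+\tau)=\pi/T'-r(0).
$$
We apply this to the translates of $r(\tau)$ and of $-r(-\tau)$, and let $T'\to T$. This proves the bound at the points of continuity, and monotonicity extends it to all points.
\end{proof}

We can now prove the main result of the paper.

\begin{theorem}\label{T-main}
For every regular magnetic field on $\R^d$, with $b_\infty\leq b$ defined by \eqref{KB},
$$
\limsup_{\lambda\to\infty}\ \sup_{x\in\R^d}\ \lambda^{1-d/2}\big|e(\lambda;x,x)-c_d\lambda^{d/2}\big|\ \leq\ \frac d2\,c_d\,b_\infty.
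$$
Equivalently, $c_d(\lambda-b_\infty-o(1))^{d/2}\leq e(\lambda;x,x)\leq c_d(\lambda+b_\infty+o(1))^{d/2}$, uniformly in $x$.
\end{theorem}
\begin{proof}
We may suppose that $b>0$. Take any sequences $\lambda_n\to\infty$ and $x_n\in\R^d$, and put
$$
r_n(\tau):=\frac{e(\lambda_n+\tau;x_n,x_n)-c_d(\lambda_n+\tau)_+^{d/2}}{\frac d2c_d\lambda_n^{d/2-1}}.
$$
By Theorem \ref{T-univ}, $|r_n(\tau)|\leq Cb(1+|\tau|/\lambda_n)^{d/2-1}$. The function $r_n(\tau)+\tau$ is non-decreasing up to a term that tends to $0$ locally uniformly. By Helly's theorem a subsequence converges everywhere to a bounded function $r$, with $r(\tau)+\tau$ non-decreasing. We have to prove that $|r(0)|\leq b_\infty$. By Lemma \ref{L-Bohr} it is enough to show that $\hat r=0$ on $(-T,T)$ for every $T<\pi/b_\infty$.

\medskip\noindent{\sf Point 1.} We prove that $\hat r=0$ on $(-T,T)\setminus\{0\}$. Let $g\in\mathcal S(\R)$ have its Fourier transform supported in this set, and let $f\in C_0^\infty((0,\infty))$ be equal to $1$ near $1$. Using first \eqref{dia}, and then Lemma \ref{L-chord} and Proposition \ref{P-noreturn} with $h=\lambda^{-1/2}$, we get
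$$
\int g(s-\lambda)\,d_se(s;x,x)=\frac1{2\pi}\int\hat g(t)e^{-it\lambda}K_h(-t;x,x)\,dt+O(\lambda^{-\infty})=O(\lambda^{-\infty}),
$$
uniformly in $x$. The same is true for $e_0$. So $\int g\,dr_n\to0$, and $\int g'r=0$ by dominated convergence.

\medskip\noindent{\sf Point 2.} We prove that
\begin{equation}\label{mean}
\Big|\int k(\tau)\,r(N\tau)\,d\tau\Big|\leq Cb^2/N,\qquad\forall N\geq b.
\end{equation}
The field $\lambda_n^{-1}B(x_n+\lambda_n^{-1/2}x)$ has the bound $b/\lambda_n$, and its gradient is $O(\lambda_n^{-3/2})$. Let $m_n$ be the function of Proposition \ref{P-weighted} for this field and $\varphi=\psi=\varphi_0$. By \eqref{scale} and Lemma \ref{L-point},
$$
\lambda_nm_n(1+\tau/\lambda_n)=\tfrac d2c_d\,r_n(\tau)+O(\lambda_n^{-1/2}),\qquad\text{uniformly for }\tau\leq\lambda_n.
$$
For $\tau>\lambda_n$ the left hand side is $O(\lambda_n)$, while $\int_{\lambda_n/N}^\infty k=O(\lambda_n^{-3})$. We apply \eqref{smoothed} with $\kappa=0$ and $\epsilon=N/\lambda_n$, multiply by $\lambda_n$, and let $n\to\infty$. This gives \eqref{mean}.

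\medskip\noindent{\sf Conclusion.} Let $\theta\in\mathcal S(\R)$ be even, with $\hat\theta$ supported in $(-T,T)$ and equal to $1$ near $0$. By Point 1 the bounded function $r*\theta$ has its spectrum in $\{0\}$, so it is a constant $c$. Let $k_N:=N^{-1}k(\cdot/N)$. Since $\|k_N-k_N*\theta\|_{L^1}\to0$ as $N\to\infty$, we have $\int k_Nr\to c$. By \eqref{mean}, $c=0$. So $\hat r$ also vanishes near $0$.
\end{proof}

\section{The spectral gaps in the plane}

In this section $d=2$, we identify $B$ with the function $B_{12}$, and we write $\zeta:=x_1+ix_2$. As in \cite{AC}, the operator $\mathsf a:=\Pi_1+i\Pi_2$ factorizes the two Pauli operators:
$$
H_-:=H-B=\mathsf a^*\mathsf a,\qquad H_+:=H+B=\mathsf a\mathsf a^*,\qquad[\mathsf a^*,\bar\zeta]=0,\qquad[\mathsf a,\bar\zeta]=-2i.
$$
The next identity is of the same nature as the two-dimensional anomaly of field theory. Its right hand side does not depend on $B$.

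\begin{lemma}\label{L-anomaly}
Let $B$ be regular, and let $\lambda>0$ lie outside $\sigma(H_+)\cup\sigma(H_-)$. The solutions $u_\pm\in L^2(\R^2)$ of $(H_\pm-\lambda)u_\pm=\delta_0$ satisfy $u_+-u_-\in\operatorname{Dom}H$ and
$$
(u_+,u_-)=-\frac1{4\pi\lambda}.
$$
\end{lemma}
\begin{proof}
Let $\gamma$ be $-\frac1{2\pi}\log|x|$ multiplied by a radial cut-off function equal to $1$ near $0$. As $A\cdot\nabla\gamma=0$, we have $(H_\pm-\lambda)\gamma=\delta_0+f_\pm$, where $f_\pm$ has compact support and belongs to $L^p$ for all $p<\infty$. Thus $u_\pm=\gamma-g_\pm$ with $g_\pm:=(H_\pm-\lambda)^{-1}f_\pm\in\operatorname{Dom}H$. By elliptic regularity $g_\pm\in W^{2,p}_{\rm loc}\subset C^1$ for $p>2$. Commuting the resolvent with smooth truncations of $x_j$ we also see that $x_jg_\pm\in\operatorname{Dom}H$.

It follows that $w:=\bar\zeta\,\mathsf au_-$ is continuous and belongs to $L^2$. Near $0$ we have $\mathsf a\gamma=i/(2\pi\bar\zeta)+O(1)$, so $w(0)=i/(2\pi)$. In the sense of distributions,
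$$
\mathsf a^*w=\bar\zeta(\lambda u_-+\delta_0)=\lambda\bar\zeta u_-,\qquad\text{hence}\qquad(H_+-\lambda)w=-2i\lambda u_-.
$$
By essential self-adjointness $w\in\operatorname{Dom}H$. The equality $(u_+,(H_+-\lambda)f)=f(0)$ extends from $f\in C_0^\infty$ to this domain, because both sides are continuous in the graph norm. For $f=w$ it reads $-2i\lambda(u_+,u_-)=i/(2\pi)$.
\end{proof}

\begin{theorem}\label{T-gap}
Let $B$ be a bounded magnetic field on $\R^2$.
\begin{enumerate}
\item For every $\lambda\geq0$ we have $\dist(\lambda,\sigma(H))\leq b$. In particular no spectral gap is longer than $2b$.
\item Suppose that $B$ is regular and that $H$ has a gap of length $2b>0$. Then a sequence of translates of $B$ converges locally uniformly to $b$ or to $-b$. In particular, if $B$ is almost periodic, it is constant.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{1.} By Lemma \ref{L-approx} and continuity we may suppose that $B$ is regular, $b>0$ and $\lambda>0$. If $\lambda\in\sigma(H_+)\cup\sigma(H_-)$ the statement is clear, since $\|H_\pm-H\|=b$. Otherwise let $v:=u_+-u_-$. Then $(H-\lambda)v=-B(u_++u_-)$, and Lemma \ref{L-anomaly} gives
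$$
\|(H-\lambda)v\|^2\leq b^2\|u_++u_-\|^2=b^2\Big(\|v\|^2-\frac1{\pi\lambda}\Big)<b^2\|v\|^2.
$$
So in this case $\dist(\lambda,\sigma(H))<b$.

\emph{2.} Let $\lambda$ be the midpoint of the gap. By the strict inequality above, $\lambda\in\sigma(H_\pm)$ for one of the signs. Take unit vectors $v_n$ with $(H_\pm-\lambda)v_n\to0$. Then $b\leq\|(H-\lambda)v_n\|=\|Bv_n\|+o(1)$, so that
\begin{equation}\label{sat}
\int(b^2-B^2)|v_n|^2dx\to0.
\end{equation}
Suppose that the conclusion is false. As $B$ is Lipschitz, there are $\ell,\epsilon>0$ such that every square $Q$ of side $\ell$ contains a disc $O_Q$ of radius $\epsilon$ on which $|B|\leq b-\epsilon$. We claim that, with $C$ independent of $Q$,
$$
\|v\|_{L^2(Q)}^2\leq\tfrac1{18}\|v\|_{L^2(3Q)}^2+C\big(\|v\|_{L^2(O_Q)}^2+\|(H_\pm-\lambda)v\|_{L^2(3Q)}^2\big),\qquad v\in\operatorname{Dom}H.
$$
If not, take a sequence of counterexamples with $C\to\infty$, normalized in $L^2(3Q)$. Translate the squares to the origin and use the transverse gauge. Along a subsequence the coefficients converge in $C^\infty$, the discs converge, and, by interior estimates, the functions converge in $L^2_{\rm loc}$ inside $3Q$. The limit solves a second order elliptic equation with smooth coefficients and principal part $-\Delta$. It vanishes on a disc but not on $Q$, which contradicts unique continuation.

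We sum the claimed inequality over a tiling of the plane and take $v=v_n$. By \eqref{sat} we get $1\leq\frac12+o(1)$, a contradiction. Finally, a sequence of translates of an almost periodic function has a uniformly convergent subsequence, so the limit is constant only if the function is.
\end{proof}

\section{Applications and examples}

\subsection{Gaps, density of states and the relativistic operator}

\begin{corollary}\label{C-gap}
In any dimension the spectral gaps of $H$ have length at most $C_db$, for every bounded field. For a regular field, a gap above the energy $\lambda$ has length at most $2b_\infty+o(1)$ as $\lambda\to\infty$.
\end{corollary}
\begin{proof}
On a gap $(\lambda,\lambda+\ell)$ the function $e(\cdot;x,x)$ is constant, while the Weyl term increases by at least $c_d\ell(\lambda+\ell)^{d/2-1}$. So Theorem \ref{T-univ} gives $\ell\leq C_db$. For bounded $\ell$ the increase is $(\ell+o(1))\frac d2c_d\lambda^{d/2-1}$, and we apply Theorem \ref{T-main}.
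\end{proof}

Theorems \ref{T-univ} and \ref{T-main} are uniform in $x$. They therefore hold also for the integrated density of states, defined as the mean value of $e(\lambda;x,x)$, whenever it exists.

The spectral function of the relativistic operator $\sqrt{H+1}$ at the energy $\mu>1$ is $e(\mu^2-1;x,y)$. On the diagonal it is thus equal to $c_d(\mu^2-1)^{d/2}+O(b\mu^{d-2})$, for every bounded field. This is one full power of $\mu$ better than the remainder given by a small time parametrix.

\subsection{Constant fields}

Let $d=2n$ and $B=b\sum_{j=1}^ndx_{2j-1}\wedge dx_{2j}$. The spectrum consists of the Landau levels $(2j+n)b$, $j\geq0$, and $c_d=(4\pi)^{-n}/n!$. For $(2j+n)b\leq\lambda<(2j+n+2)b$,
$$
e(\lambda;x,x)=\Big(\frac b{2\pi}\Big)^n\binom{j+n}n=c_d\big((2j+n+1)b\big)^n+O(j^{n-2}).
$$
Taking $\lambda=(2j+n)b$, we get equality in Theorem \ref{T-main}. The gaps have length $2b$, so Theorem \ref{T-gap} and the second bound of Corollary \ref{C-gap} are attained as well.

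For a non-zero constant field in any dimension, $e^{-itH}$ has as a tensor factor the planar group with field $b$, and this group is equal to $-1$ at $t=\pi/b$. So the time $\pi/b_\infty$ in Theorem \ref{T-smooth} cannot be increased.

\subsection{The order of the remainder in every dimension}

In odd dimensions a constant field leaves one direction free. A variable field can still refocus an open set of directions.

\begin{proposition}\label{P-opt}
For every $d\geq2$ there is a bounded magnetic field such that
$$
\limsup_{\lambda\to\infty}\ \lambda^{1-d/2}\big|e(\lambda;0,0)-c_d\lambda^{d/2}\big|>0.
$$
\end{proposition}
\begin{proof}
Let $s(x):=(x_1^2+x_2^2)^{1/2}$ and $A(x):=\min(|x|/s,2)\,(-x_2,x_1,0,\ldots,0)$. This potential is Lipschitz and divergence free. On functions invariant under the rotations of $(x_1,x_2)$ we have $H=-\Delta+|A|^2$, and $|A|=|x|$ outside the cone $\Gamma:=\{2s<|x|\}$.

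Let $P_n(t)e^{-t^2/2}$ be the normalized Hermite functions. They are bounded by $1$, we have $P_{n+1}'=\sqrt{2n+2}\,P_n$, and $|P_n(0)|\geq cn^{-1/4}$ for even $n\geq2$. Choose a non-zero smooth function $g\geq0$ on the unit sphere, invariant under the same rotations and supported in $\{s>3/4\}$. For large even $n$ put
$$
u(x):=e^{-|x|^2/2}\int_{S^{d-1}}g(\omega)P_n(x\cdot\omega)\,d\omega,\qquad\lambda:=2n+d.
$$
Then $(-\Delta+|x|^2)u=\lambda u$, $|u(0)|\geq cn^{-1/4}$, and
$$
\|u\|^2=\pi^{(d-1)/2}\iint g(\omega)g(\omega')(\omega\cdot\omega')^n\,d\omega\,d\omega'\leq Cn^{-(d-1)/2}.
$$
For $x\in\Gamma$ the gradient of $\omega\mapsto x\cdot\omega$ on the sphere has length at least $c|x|$ on $\supp g$. Repeated integration by parts gives $|u(x)|\leq C_N\langle\sqrt n\,x\rangle^{-N}$ on $\Gamma$. So $f:=(H-\lambda)u=(|A|^2-|x|^2)u$ satisfies $\|f\|_\infty\leq Cn^{-1}$ and $\|f\|\leq Cn^{-1-d/4}$.

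Let $U:=e^{1-H/\lambda}$, and let $E_I$ be the spectral projection of $H$ on $I:=[\lambda-n^{-1/2},\lambda+n^{-1/2}]$. We have $u-Uu=\int_0^{1/\lambda}e^{-t(H-\lambda)}f\,dt$. The diamagnetic inequality gives
$$
\|u-Uu\|_\infty\leq Cn^{-2},\qquad\|U(1-E_I)u\|_\infty\leq Cn^{d/4}n^{1/2}\|f\|\leq Cn^{-1/2}.
$$
Hence $cn^{-1/4}\leq|(UE_Iu)(0)|\leq C\|E_I\delta_0\|\|u\|$, that is, $\|E_I\delta_0\|^2\geq cn^{d/2-1}$. This is the increase of $e(\cdot;0,0)$ across $I$, while the Weyl term increases only by $O(n^{d/2-3/2})$.
\end{proof}

\begin{remark}
We do not know whether the constant of Theorem \ref{T-main} is the best one in odd dimensions, nor what the best constant is for fields that are only bounded. We also leave open whether the bound $2b$ for the gaps holds at all energies when $d\geq3$.
\end{remark}

\end{document}
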